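\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\D}{\overline{\mathbb{D}}{}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ds}{\dot{\sigma}}
\newcommand{\dt}{\dot{\tau}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}

\title{An Elementary Construction of Normal Smoothings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A smooth cubulation of a manifold determines rays perpendicular to each open
cube. A smooth structure is {\it normal} if it has an atlas of product charts,
one for each open cube, that carry the radii of a disc to these rays. Ontaneda
proved, using smoothing theory and the $h$-cobordism theorem, that the given
smooth structure is always diffeomorphic to a normal one. We give a short proof
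based on convolution, partitions of unity and flows. It treats all dimensions
alike and includes the all-right-spherical case. It also shows that the two
structures are isotopic, even in dimension four.
\end{abstract}

\section*{Section 0. Introduction.}

Can a smoothly cubulated manifold be given smooth charts that follow the rays
perpendicular to its cubes, without changing its diffeomorphism type? Ontaneda
\cite{O1} showed that it can. The purpose of this paper is to give an elementary
proof of his theorem.

The theorem is one of the foundations of Riemannian hyperbolization. Normal
charts on a cube manifold yield similar charts on its Charney--Davis
hyperbolization \cite{O2}, and it is in those charts that the singular metric is
smoothed \cite{O3}. See \cite{BRR} for a recent use of these structures. The only
earlier proof we know is the one in \cite{O1}. It relies on the classification,
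concordance and product structure theorems of Kirby and Siebenmann, the
$h$-cobordism theorem, the smoothing theory of $PL$ manifolds, and results of
Kervaire--Milnor and Cerf, and it needs separate arguments in low dimensions and
codimensions. None of this is used here.

We now recall the definitions and state the theorem. Let $M^n$ be a smooth
manifold without boundary, not necessarily compact. Let $K$ be a cube complex or
an all-right-spherical complex (a spherical simplicial complex with edges of
length $\pi/2$). We call its closed cubes or simplices {\it cells}, and write
$\ds$ for the interior of a cell $\sigma$. As in \cite{O1}, two cells that meet do
so in a single common face. Suppose that $f:K\to M$ is a homeomorphism that embeds
each closed cell smoothly. Then $M$, with $K$ and $f$, is called a {\it smooth
cube manifold} or a {\it smooth all-right-spherical manifold}. We identify $K$
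with $M$ by means of $f$.

Let $\sigma$ be a cell of codimension $k$. Its {\it link} $L_\sigma$ is the space
of unit directions perpendicular to $\sigma$ at an interior point. A {\it link
smoothing} is a homeomorphism $h_\sigma:\bS^{k-1}\to L_\sigma$. It defines a
{\it normal chart} $h^\bullet_\sigma$ on the product of the open $\epsilon$-ball
of $\R^k$ with $\ds$: for $u\in\bS^{k-1}$, the point $h^\bullet_\sigma(ru,y)$ is
reached from $y$ by moving a distance $r$ in the direction $h_\sigma(u)$. A smooth
structure on $M$ is {\it normal} if the link smoothings can be chosen so that all
the normal charts are smooth embeddings. Two smooth structures on $M$ are
{\it isotopic} if some diffeomorphism between them is topologically isotopic to
the identity.

\head{Main Theorem.} {\it Let $\cS$ be the smooth structure of a smooth cube
manifold. Then $\cS$ is isotopic, and in particular diffeomorphic, to a normal
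smooth structure.}

\head{Addendum to Main Theorem.} {\it The same is true of smooth
all-right-spherical manifolds.}

\head{Remarks.}

\noindent{\bf 1.} The isotopy is noted in \cite[Remark 1]{O1} for $n\neq4$, and is
suggested there for $n=4$. Our charts may have any width $\epsilon\le1$ for cubes
and any width $\epsilon\le\pi/2$ for spherical simplices.

\noindent{\bf 2.} The proof has two steps. First, one perturbation, made on all
cells at once, turns the perpendicular projections onto the open cells into smooth
submersions whose fibers contain standard discs. Second, we straighten these disc
bundles, in order of increasing codimension. Each straightening moves points only
within fibers, so it leaves intact the projections and discs still to be used.
Every link smoothing arises as the boundary of a parametrization of a disc. Thus
we never have to recognize a sphere or extend a diffeomorphism of a sphere.

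\noindent{\bf 3.} The induction on codimension comes from \cite{O1}. So does
Lemma 1.1, which is a form of \cite[Lemma 1.2]{O1} and its addendum, and which we
prove again. Our blocks are rounded versions of the cones on the cubic links of
\cite[A.1]{O1}. Spindle neighborhoods go back to Munkres \cite{Mu}, and compatible
projections onto strata to Thom and Mather \cite{Ma}. Lemma A.1 is a classical
kind of approximation, going back to Friedrichs; compare Wilson \cite{W}. The
vector fields $t(1-t)\,\partial/\partial t$ were used on cubulated manifolds, for
another purpose, in \cite{FMS}. We also use the standard arguments behind
Ehresmann's fibration theorem and Reeb's sphere theorem. What is new, as far as we
know, is the first step and the fact that its conclusion survives the induction.

\medskip
Section 1 sets up the induction and proves the inductive step. The appendix proves
the initial case.

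\section*{Section 1. Proof of Main Theorem.}

We prove the theorem and its addendum together. The complex $K$ is locally finite,
since $M$ is locally compact. Let $K_j$ be its $j$-skeleton, and let $U_\sigma$ be
the open star of $\sigma$, that is, the union of the $\dt$ with
$\tau\supset\sigma$. An open cell that occurs as a factor of a product or as the
target of a projection always has its standard smooth structure. The closed unit
disc is written $\D^k$.

\head{Coordinates.} Edges are oriented, and both orientations are counted. For an
edge $e$ from $v$ to $v'$ define $t_e:U_v\to[0,\infty)$ as follows. It is zero on
cells that do not contain $e$. On a cube $[0,1]^m$ containing $e$, with $v$ at the
origin, it is the coordinate along $e$. On a simplex
$\bS^m\cap[0,\infty)^{m+1}$ containing $e$, with Euclidean coordinates $x$ indexed
by its vertices, it is $x_{v'}/x_v$. If $v\in\tau$, the $t_e$ for the edges of
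$\tau$ starting at $v$ are smooth coordinates on $\tau\cap U_v$, with range
$[0,1)^m$ or $[0,\infty)^m$.

Fix a cell $\sigma$ of codimension $k$ and a vertex $v\in\sigma$. Call an edge
starting at $v$ {\it tangent} if it lies in $\sigma$, and {\it normal} otherwise.
Setting the normal coordinates equal to zero gives the perpendicular projection
$\pi_\sigma:U_\sigma\to\ds$. It does not depend on $v$, and
\begin{equation}
\pi_\sigma=\pi_\sigma\circ\pi_\tau\quad\text{on }U_\tau,\qquad
\text{for }\sigma\subset\tau .
\end{equation}
We write a point $z\in U_\sigma$ as $(w,y)$, where $w$ is its vector of normal
coordinates and $y=\pi_\sigma(z)$. The vector $w$ lies in the infinite cone
$\rC L_\sigma$, which is a union of orthants with unit sphere $L_\sigma$. In this
way $U_\sigma$ is an open subset of $\rC L_\sigma\times\ds$ containing
$\{|w|<1\}$. Given a link smoothing, put
\[
H_\sigma(a,y)=(\rC h_\sigma(a),y),\qquad\text{where }
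\rC h_\sigma(ru)=r\,h_\sigma(u),
\]
for all $(a,y)\in\R^k\times\ds$ for which the right side lies in $U_\sigma$. For
cubes, $H_\sigma$ is the normal chart of width $1$. For spherical simplices,
\[
h^\bullet_\sigma(ru,y)=(\cos r)\,y+(\sin r)\,h_\sigma(u)
=H_\sigma\Big(\frac{\tan r}{x_v(y)}\,u,\;y\Big),
\]
so $H_\sigma$ differs from the normal chart of width $\pi/2$ by a diffeomorphism
of domains. In both cases it suffices to make the $H_\sigma$ smooth embeddings, and
this condition does not depend on $v$. Note also that $(w,y)$ is within distance
$|w|$ of $y$.

\head{Blocks.} Fix a smooth function $\varphi$ on $[0,\infty)$ with $\varphi=0$ on
$[0,\frac12]$, $\varphi'>0$ on $(\frac12,\infty)$ and $\varphi(1)=1$. Given
$\sigma$ and $v$ as above, $b\in\ds$ and $0<\delta<1$, put
\[
\mu=\sum_{e\text{ normal}}\varphi(t_e/\delta),\qquad
B=\{z\in U_\sigma:\ \pi_\sigma(z)=b,\ \mu(z)\le1\}.
\]
We call $B$ a {\it block} of $\sigma$. Its normal coordinates are at most
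$\delta$, so it is compact and shrinks to $b$ as $\delta\to0$. Since $\mu$ ignores
coordinates smaller than $\delta/2$, we have
\begin{equation}
\mu=\mu\circ\pi_\tau\quad\text{near }\dt,\qquad\text{for }\sigma\subset\tau .
\end{equation}

For $0\le k\le n+1$ write $j=n-k$. We shall prove the following by induction on
$k$.

\begin{enumerate}
\item[{\bf S($k$)}] {\it There is a smooth structure $\cS_k$ on all of $M$,
isotopic to $\cS$, in which the following hold. Each cell $\tau$ of dimension $>j$
has a link smoothing for which $H_\tau$ is a smooth embedding. For each cell
$\sigma$ of dimension $\le j$:

{\rm (a)} $\pi_\sigma$ is a smooth submersion near $\ds$;

{\rm (b)} some block $B_\sigma$ of $\sigma$ is a smooth submanifold diffeomorphic
to $\D^{n-\dim\sigma}$.}
\end{enumerate}

\head{Lemma 1.1.} {\it Assume {\bf S($k$)}, with $1\le k\le n$, and let $\sigma$ be
a $j$-cell. Then $L_\sigma$ has a smooth structure for which the polar coordinates
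$(w,y)\mapsto(w/|w|,|w|,y)$ map $(U_\sigma-\ds,\cS_k)$ diffeomorphically onto an
open subset of $L_\sigma\times(0,\infty)\times\ds$.}

\head{Proof.} The $H_\tau$ with $\tau\supsetneq\sigma$, all taken at one vertex of
$\sigma$, form a smooth atlas of $U_\sigma-\ds$. Let $\dim\tau=j+l$. Write the
points of $\dt$ as $(w',y)$, where $y\in\ds$ and $w'$ lists the $l$ coordinates of
$\tau$ normal to $\sigma$. Then $H_\tau$ is a restriction of $c_\tau\times\id_{\ds}$,
where
\[
c_\tau:\R^{k-l}\times(0,\infty)^l\to\rC L_\sigma,\qquad
c_\tau(a,w')=(\rC h_\tau(a),w').
\]
The $c_\tau$ preserve norms and commute with positive scalars. Their transition
maps are smooth at points of norm $<1$, hence everywhere. So their restrictions to
unit vectors form a smooth atlas of $L_\sigma$. In these charts the map in the
statement is given by the usual polar coordinates on $\R^k-0$. \hfill$\Box$

\head{Proposition 1.2.} {\it
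\begin{enumerate}
\item[{\bf (1)}] {\bf S($0$)} is true.
\item[{\bf (2)}] {\bf S($k$)} implies {\bf S($k+1$)} for $0\le k\le n$.
\end{enumerate}}

\head{Proof of Main Theorem and Addendum assuming Proposition 1.2.} By induction
{\bf S($n+1$)} is true, and it says that $\cS_{n+1}$ is normal and isotopic to
$\cS$. \hfill$\Box$

\medskip
Part (1) is proved in the appendix. For part (2) we first treat a single cell.

\head{Lemma 1.3.} {\it Assume {\bf S($k$)}, with $1\le k\le n$, and give $M$ the
structure $\cS_k$. Let $\sigma$ be a $j$-cell, with coordinates taken at the vertex
used for $B_\sigma$. Let $s:\ds\to(0,1)$ be smooth and put
$V=\{(w,y):|w|\le s(y)\}$. There are a link smoothing $h_\sigma$ and a
homeomorphism $\psi:V\to V$ such that:
\begin{enumerate}
\item[{\rm (i)}] $\pi_\sigma\circ\psi=\pi_\sigma$, and $\psi$ is the identity near
$\partial V=\{|w|=s(y)\}$;
\item[{\rm (ii)}] $H_\sigma$ is a smooth embedding off $0\times\ds$;
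\item[{\rm (iii)}] $\psi\circ H_\sigma$ is a smooth embedding on
$H_\sigma^{-1}(V)$.
\end{enumerate}}

\head{Proof.} By Lemma 1.1 and (a), $V$ is a smooth manifold with boundary and
$\pi_\sigma:V\to\ds$ is a proper submersion. Let $V_b$ be its fiber over the point
$b$ used for $B_\sigma$.

The function $\mu$ defining $B_\sigma$ is smooth on $U_\sigma-\ds$ by (2), because
$\pi_\tau$ is a coordinate projection in the chart $H_\tau$. On each ray of
$\pi_\sigma^{-1}(b)$ it is nondecreasing and takes the value $1$ exactly once, with
positive derivative. Hence $B_\sigma=\{(ru,b):u\in L_\sigma,\ r\le T(u)\}$ for a
smooth positive function $T$ on $L_\sigma$. Rescaling the rays outside a small
neighborhood of the origin gives a diffeomorphism $B_\sigma\to V_b$. So by (b)
there is a diffeomorphism $G_b:\D^k\to V_b$.

Define $h_\sigma$ by $G_b(u)=(s(b)h_\sigma(u),b)$ for $u\in\bS^{k-1}$. It is a
diffeomorphism onto $L_\sigma$, so Lemma 1.1 gives (ii). Near $\bS^{k-1}$, the maps
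$G_b$ and $a\mapsto H_\sigma(s(b)a,b)$ are two collars of $\partial V_b$ that agree
on the boundary. By uniqueness of collars \cite[Chapter 8]{H} we may change $G_b$,
keeping its boundary values, so that they agree for $|a|$ near $1$.

Identify $\ds$ with $\R^j$, with $b$ at the origin. Using a partition of unity,
lift the $j$ coordinate vector fields to smooth vector fields on $V$ which, where
$|w|\ge s(y)/2$, keep $w/s(y)$ constant. The lifts are tangent to $\partial V$, and
they are complete because $\pi_\sigma|_V$ is proper. Let $G(a,y)$ be the result of
following them from $G_b(a)$, in order, for times $y_1,\dots,y_j$. Then
$G:\D^k\times\ds\to V$ is a diffeomorphism, $\pi_\sigma G(a,y)=y$, and
$G(a,y)=H_\sigma(s(y)a,y)$ for $|a|$ near $1$. The formula
\[
\psi\big(H_\sigma(s(y)a,y)\big)=G(a,y)
\]
defines a homeomorphism of $V$ satisfying (i) and (iii). \hfill$\Box$

\head{Proof of Proposition 1.2 (2).} For an $n$-cell $\sigma$, condition (a) says
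that $\cS_0$ is standard on $\ds$. So we can take $\cS_1=\cS_0$, and we assume
$k\ge1$.

For each $j$-cell $\sigma$ we choose a set $V_\sigma$ as in Lemma 1.3, with
$s(y)\to0$ as $y\to\partial\sigma$. The closure of such a {\it spindle} is
$V_\sigma\cup\partial\sigma$, and every neighborhood of $\ds$ contains a spindle.
The open $j$-cells form a locally finite family of disjoint closed subsets of
$M-K_{j-1}$, so we can take the $V_\sigma$ pairwise disjoint. We can also take them
so thin that, for every cell $\rho$ of dimension $<j$ and every $z\in V_\sigma$,
\begin{equation}
z\in B_\rho\iff\pi_\sigma(z)\in B_\rho .
\end{equation}
Indeed, only finitely many $B_\rho$ meet $U_\sigma$. If $\rho\subset\sigma$, then
(3) holds near $\ds$ by (1) and (2). Otherwise the compact set $B_\rho$ misses
$\ds$, and we take $V_\sigma$ disjoint from it.

Apply Lemma 1.3 to each $V_\sigma$, and extend the resulting maps by the identity
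to a bijection $\psi:M\to M$. Both $\psi$ and $\psi^{-1}$ are continuous off
$K_{j-1}$. They are also continuous at points of $K_{j-1}$, since they preserve the
fibers of the spindles, and the diameters of these fibers tend to zero there.
Alexander's trick, applied in each fiber, gives an isotopy from $\psi$ to the
identity, continuous for the same reason. Put $\cS_{k+1}=\psi^*\cS_k$.

By (ii) and (iii), $\psi$ is a local diffeomorphism of $\cS_k$ on
$\mathrm{int}\,V_\sigma-\ds$. Near all other points of $M-K_j$ it is the identity.
So $\cS_{k+1}=\cS_k$ on $M-K_j$, and the charts $H_\tau$ with $\dim\tau>j$ remain
smooth embeddings. For a $j$-cell $\sigma$, the map $H_\sigma$ is now a smooth
embedding too, by (ii) off $0\times\ds$ and by (iii) near $0\times\ds$.

Finally let $\dim\rho<j$. The closure of $V_\sigma$ meets $\dot\rho$ only if
$\rho\subset\sigma$, and then $\pi_\rho\circ\psi=\pi_\rho$ on $V_\sigma$ by (1) and
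(i). Thus $\pi_\rho\circ\psi=\pi_\rho$ near $\dot\rho$. Since $\psi$ fixes
$\dot\rho$, condition (a) holds for $\rho$ in $\cS_{k+1}$. By (3) and (i) we have
$\psi(B_\rho)=B_\rho$, so (b) holds as well. \hfill$\Box$

\section*{Appendix. Proof of Proposition 1.2 (1).}

In this appendix smoothness refers to the original structure $\cS$. We construct a
homeomorphism $g$ of $M$ that preserves every open cell, and take for $\cS_0$ the
structure that makes $g:(M,\cS)\to(M,\cS_0)$ a diffeomorphism.

\subsection*{A.1. Logarithmic Coordinates.}

For an edge $e$ starting at $v$, define on $U_e=\{t_e>0\}$ the function
\[
\ell_e=\log\frac{t_e}{1-t_e}\quad\text{(cubes)},\qquad\qquad
\ell_e=\log t_e\quad\text{(simplices)}.
\]
If $v\in\tau$, the $\ell_e$ for the edges of $\tau$ starting at $v$ map $\dt$
diffeomorphically onto $\R^{\dim\tau}$. For any other edge of $\tau$, the function
$\ell_e$ is, up to sign, one of these coordinates or a difference of two of them.
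So {\it each open cell is a vector space}, independently of $v$, and the
projections $\pi_\sigma:\dt\to\ds$ are linear. We give $\dt$ the norm
$\|z\|=\max|\ell_e(z)|$, the maximum being over all edges of $\tau$. This norm lies
between the sup norm of the coordinates at any one vertex and twice that sup norm.

Let $X_e=\partial/\partial\ell_e$, in the coordinates at $v$, on the open cells in
$U_e$, and let $X_e=0$ on the rest of $U_v$. Thus $X_e$ is
$t_e(1-t_e)\,\partial/\partial t_e$ or $t_e\,\partial/\partial t_e$. These
expressions vanish at $t_e=0$, and closed cells are smoothly embedded. Hence $X_e$
is a continuous vector field on the open set $U_v\subset M$.

\head{Lemma A.1.} {\it Let $e$ start at $v$, and let $\eta>0$. There is a smooth
function $\tilde\ell_e$ on $U_e$ such that $|\tilde\ell_e-\ell_e|\le\eta$ and
$|X_{e'}\tilde\ell_e-\delta_{ee'}|\le\eta$ for all edges $e'$ starting at $v$. Here
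$\delta_{ee'}$ is the Kronecker delta.}

\head{Proof.} Write $\ell=\ell_e$, $X=X_{e'}$ and $c=\delta_{ee'}$. The function
$\ell$ is continuous, and on each closed cell it is locally the restriction of a
smooth function on $M$. So it is locally Lipschitz, and $X\ell=c$ almost
everywhere. In a chart, convolution with a standard mollifier $\kappa$ gives
\[
X(\ell*\kappa)(z)-c=\int d\ell_{z'}\big(X(z)-X(z')\big)\,\kappa(z-z')\,dz'.
\]
As the support of $\kappa$ shrinks, both this and $\ell*\kappa-\ell$ tend to zero
uniformly on compact sets. Take a locally finite smooth partition of unity
$\theta_1,\theta_2,\dots$ on $U_e$, with compact supports contained in charts. Put
$\tilde\ell_e=\sum\theta_i\ell_i$, where $\ell_i$ is such a convolution near the
support of $\theta_i$. Since $\sum X\theta_i=0$,
\[
\tilde\ell_e-\ell=\sum_i\theta_i(\ell_i-\ell),\qquad
X\tilde\ell_e-c=\sum_i\big[\theta_i(X\ell_i-c)+(X\theta_i)(\ell_i-\ell)\big].
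\]
Choose $\ell_i$ so that the $i$-th terms are at most $2^{-i}\eta$ in absolute
value, for each of the finitely many $e'$. \hfill$\Box$

\subsection*{A.2. Construction of $g$ and Proof of (a).}

Let $\{\chi_v\}$ be a smooth partition of unity on $M$ with
$\mathrm{supp}\,\chi_v\subset U_v$. The supports are compact, so there are
constants $C_v$ with $|X_e\chi_v|\le C_v$ for all $e$ starting at $v$. Apply Lemma
A.1 to these edges with $\eta=\eta_v$, where $2n(C_v+1)\eta_v\le2^{-n-2}$.

For $z\in\dt$ and a vertex $v\in\tau$, let $g_v(z)$ be the point of $\dt$ whose
logarithmic coordinates at $v$ are the numbers $\tilde\ell_e(z)$. Using the vector
space structure of $\dt$, define
\[
g(z)=\sum_{v\in\tau}\chi_v(z)\,g_v(z)=z+\sum_{v\in\tau}\chi_v(z)\,(g_v(z)-z).
\]
On $\dt$ we have $\|g_v-\id\|\le2\eta_v$, $\|Dg_v-I\|\le2n\eta_v$ and
$\|d\chi_v\|\le nC_v$. A cell has at most $2^n$ vertices. So, on each open cell,
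\begin{equation}
g-\id\ \text{ is bounded},\qquad\|Dg-I\|\le\tfrac14 .
\end{equation}
By the contraction principle and the inverse function theorem, $g$ maps each open
cell diffeomorphically onto itself.

Put $p_\sigma=\pi_\sigma\circ g$ on $U_\sigma$. Near $\ds$ the functions $\chi_v$
with $v\notin\sigma$ vanish. Since $\pi_\sigma$ is linear on open cells, it follows
that
\[
p_\sigma=\sum_{v\in\sigma}\chi_v\cdot(\pi_\sigma\circ g_v)\qquad\text{near }\ds .
\]
The logarithmic coordinates of $\pi_\sigma\circ g_v$ at $v$ are functions
$\tilde\ell_e$ with $e\subset\sigma$, and these are smooth on $U_\sigma$. So
$p_\sigma$ is smooth on a neighborhood of $\ds$ in $M$. It restricts to a
diffeomorphism of $\ds$, so it is a submersion near $\ds$.

Next, $g$ is continuous at each $z_0\in\ds$. Its component $p_\sigma$ is
continuous there. If $e$ is a normal edge, then $t_e\circ g=0$ off $U_e$. As
$z\to z_0$ within $U_e$ we have $\ell_e(z)\to-\infty$, hence
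$\ell_e(g(z))\to-\infty$ by (4), and so $t_e(g(z))\to0$. Thus $g$ is a continuous
bijection of each compact cell, and therefore a homeomorphism of $M$. The same
reasoning shows that the maps $(1-\lambda)\,\id+\lambda g$, $0\le\lambda\le1$,
defined cell by cell, form an isotopy. So $\cS_0$ is defined, is isotopic to $\cS$,
and satisfies (a).

\subsection*{A.3. Proof of (b).}

Fix a cell $\sigma$ of codimension $k$, a vertex $v\in\sigma$ and a point
$b\in\ds$. We must show that $g^{-1}(B)$ is a smooth $k$-disc when the parameter
$\delta$ of the block $B$ is small. If $k=0$ it is a point, so let $k\ge1$.

Put $z_0=g^{-1}(b)\in\ds$. By A.2, a small open neighborhood $W$ of $z_0$ in
$p_\sigma^{-1}(b)$ is a smooth $k$-dimensional submanifold of $M$. It meets $\ds$
only at $z_0$, and does so transversely. Choose a smooth submersion $\xi$ from a
neighborhood of $z_0$ in $M$ to $\R^k$ whose zero set is locally $\ds$. After
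shrinking $W$, the map $\xi|_W$ is a chart centered at $z_0$.

\head{Claim.} {\it Let $z\in W-\{z_0\}$ be close enough to $z_0$, and let $\dt$ be
the open cell containing $z$. There is a vector $Y$ at $z$, tangent to both $W$ and
$\dt$, such that $Y|\xi|^2>0$ and $Y(\ell_e\circ g)>0$ for every normal edge
$e\subset\tau$.}

\head{Proof of claim.} There are finitely many cells $\tau\supsetneq\sigma$, so we
may fix one. Write $z=(w,y)$ and $r=|w|>0$. Let $R$ be the sum of the $X_e$ over
the normal edges $e\subset\tau$. As a tangent vector of $M$ it has size $O(r)$. The
vectors $dp_\sigma(X_e)$, for $e$ tangent, depend continuously on $z$ and form a
basis at $z_0$. So there are numbers $c_e=O(r)$ for which
\[
Y=R+\sum_{e\text{ tangent}}c_eX_e
\]
satisfies $dp_\sigma(Y)=0$. This vector is tangent to $W$ and to $\dt$.

Near $z_0$ on the closed cell $\tau$, the map $\xi$ is a smooth function of $(w,y)$
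that vanishes for $w=0$. The linear map $A=\partial_w\xi(0,y)$ is injective,
because $\tau$ is smoothly embedded and $\ker d\xi=T\ds$ along $\ds$. Thus $|Aw|/r$
is bounded away from zero near $z_0$. We have $\partial_w\xi=A+O(r)$ and
$\partial_y\xi=O(r)$, while $Y$ has components $(w+O(r^2),O(r))$. Therefore
\[
\xi=Aw+O(r^2),\qquad Y\xi=Aw+O(r^2),\qquad Y|\xi|^2=2|Aw|^2+O(r^3)>0 .
\]
Also, once all $|c_e|\le1$, we have $\|Y\|\le2$ in the vector space $\dt$. For a
normal edge $e\subset\tau$ we have $Y\ell_e=1$, and (4) gives
$Y(\ell_e\circ g)\ge1-\frac14\|Y\|>0$. The claim follows.

\medskip
Shrink $W$ so that the claim holds on all of $W-\{z_0\}$. Then take $\delta$ so
small that $g^{-1}(B)\subset W$, and put
\[
E=g^{-1}(B)=\{z\in W:\ \mu(g(z))\le1\}.
\]
The function $\mu\circ g$ is smooth on $U_\sigma$, since by (2) it equals
$\mu|_{\dt}\circ p_\tau$ near each $\dt\subset U_\sigma$. At a point of $W$ where
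$\mu\circ g=1$, at least one of the nonnegative numbers $\varphi'(t_e(g(z))/\delta)$,
$e$ normal, is positive. Since $dt_e/d\ell_e>0$, the claim gives $Y(\mu\circ g)>0$.
So $E$ is a compact smooth manifold with boundary, $z_0$ is an interior point, and
the vectors $Y$ point outward along $\partial E$.

Increasing $|\xi|^2$ and pointing outward are open convex conditions on a vector. A
partition of unity therefore gives a smooth vector field $Z$ on $E$ that is the
radial field of the chart $\xi$ near $z_0$, satisfies $Z|\xi|^2>0$ off $z_0$, and
points outward along $\partial E$. Remove from $E$ the interior of a small round
disc $E_0=\{|\xi|\le r_0\}$. On the compact remainder $Z|\xi|^2$ has a positive
lower bound, so every trajectory of $Z$ there runs from $\partial E_0$ to
$\partial E$ in finite time, meeting both transversely. Hence $E$ is the disc $E_0$
with its radii prolonged by a collar, and is diffeomorphic to $\D^k$. This gives
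(b), and completes the proof of {\bf S($0$)}. \hfill$\Box$

\end{document}
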